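\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,algpseudocode,cite}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A quasi-linear Fourier transform on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Fourier transforms of quasi-linear complexity on every compact connected Lie group, covering the group by a torus through a periodic extension of its Euler angles. A signal band-limited at $L$ on a group of dimension $D$ has of order $L^D$ degrees of freedom. Algorithms whose cost is within logarithmic factors of this number are known for tori, $\SU(2)$, $\SO(3)$ and their products. For the classical groups of higher rank the best bounds, due to Maslen, exceed it by a power of $L$. Given precomputed constants, our forward and inverse transforms reach any accuracy $\epsilon$ in $\Or(L^D\log^c(L/\epsilon))$ operations, where $c$ depends only on the group. The exponent $D$ is optimal. For the unitary and orthogonal groups the Fourier coefficients are returned in the usual Gelfand-Tsetlin bases. For an arbitrary group, including the exceptional groups, they are returned in tight frames whose redundancy tends to one.
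\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{ignals} defined on a group of symmetries arise throughout the physical sciences. Distributions of orientations are functions on $\SO(3)$, the wave functions of lattice gauge theory are functions on copies of $\SU(3)$, and ensembles of quantum gates are distributions on $\mathrm{U}(n)$. In each case the Fourier transform of the group diagonalises the Laplacian and turns convolution into multiplication. Its usefulness in computation depends on how quickly one can pass between samples and Fourier coefficients.

On a group of dimension $D$, a signal band-limited at $L$ has $N\asymp L^D$ coefficients, and direct summation requires of order $N^2$ operations. On a torus the fast Fourier transform (FFT) reduces this to $\Or(N\log N)$, and similar bounds hold on $\SO(3)$. The extension of such bounds to other groups is the basic problem of the theory of generalised FFTs \cite{survey,rockmore}. To our knowledge it has remained open, for exact and approximate algorithms alike, for every compact simple Lie group of rank at least two.

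In this article we solve the problem for all compact connected Lie groups, in the setting where the result is required to a prescribed accuracy $\epsilon$. The cost is $\Or(N\log^c(N/\epsilon))$. Our starting point is the idea used by McEwen \& Wiaux \cite{mw} on the sphere: once the angles are extended periodically, band-limited signals become trigonometric polynomials on a torus, and the invariant measure becomes a weight that can be handled exactly. We cut the resulting equiangular grid into tiles of side about $\sqrt L$. On each tile, suitable matrix coefficients of the group are plane waves multiplied by polynomials of low degree. The transform then factors into FFTs and sparse matrices.

Earlier work is discussed in Sec.~\ref{sec:review}, and the harmonic analysis that we need is set out in Sec.~\ref{sec:background}. In Sec.~\ref{sec:fft} we state our result precisely and derive the sampling theorem and algorithms that prove it. Their cost, limitations and uses are assessed in Sec.~\ref{sec:evaluation}, and we conclude in Sec.~\ref{sec:conclusions}.

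\section{Review}
\label{sec:review}

Fast transforms are best understood in rank one. Driscoll \& Healy \cite{dh} gave an $\Or(L^2\log^2L)$ algorithm on the sphere, based on a fast Legendre transform. Transforms on $\SO(3)$ were developed by Kostelec \& Rockmore \cite{kr} and by Potts \emph{et al.} \cite{ppv}, where fast polynomial transforms lead to $\Or(L^3\log^2L)$ operations. The periodic extension of \cite{mw} was carried to $\SO(3)$ by McEwen \emph{et al.} \cite{so3}. Recent studies \cite{hw,du} also concern $\SO(3)$ and $\SU(2)$. The quasi-linear bounds in rank one rest on a separation of variables that leaves orthogonal polynomials in a single angle.

The closest earlier work is that of Maslen \cite{maslen98,maslen03}. He developed sampling theorems on compact groups, and computed the transform on the classical groups by factoring group elements and using bases adapted to a chain of subgroups. His algorithms are exact in exact arithmetic. Their complexity bounds have the form $\Or(L^{D+\gamma})$, where the excess $\gamma>0$ grows with the rank. The later framework of Maslen, Rockmore \& Wolff \cite{mrw} recovers the best known algorithms for compact groups. For an arbitrary finite group of order $N$, Umans \cite{umans} obtained $N^{\omega/2+o(1)}$ operations, where $\omega$ is the exponent of matrix multiplication.

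A separate literature treats oscillatory kernels approximately, and we borrow two principles from it. The first is that such kernels simplify on wave packets whose size is the square root of the wavelength, which goes back to C\'ordoba \& Fefferman \cite{cf}. The second is that, after demodulation, they have low rank on boxes of reciprocal sizes. This underlies butterfly algorithms \cite{cdy,owr} and the Taylor series approach to non-uniform FFTs \cite{ad}. Butterfly methods have recently been applied to eigenfunctions on manifolds by Beckman \emph{et al.} \cite{bpo}, with a complexity analysis for the flat two-torus. The analysis of \cite{cdy} assumes a smooth real phase, and so does not cover the caustics and degenerate weights that occur on a compact group. We deal with these by using the coherent states of Perelomov \cite{perelomov}, whose matrix coefficients have an exact complex phase.

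\section{Harmonic Analysis on Compact Groups}
\label{sec:background}

We recall the Fourier transform on a compact group and then derive the estimates for coherent states and for Gelfand-Tsetlin bases that are used later. Standard representation theory may be found in \cite{gw}. Haar measures have mass one, and inner products are linear in their first argument. The letter $C$ denotes a positive constant that may change from line to line. It depends only on the group, as do all implied constants.

\subsection{Fourier transform}
\label{sec:fourier}

Let $G$ be a compact, connected and simply connected Lie group, with rank $r$ and $p$ positive roots, so that $D=r+2p$. Its irreducible unitary representations $(\pi_\lambda,V_\lambda)$ are indexed by highest weights $\lambda=\sum_i\lambda_i\omega_i$, where $\omega_1,\dots,\omega_r$ are the fundamental weights and the labels $\lambda_i$ are non-negative integers. For a positive root $\alpha$, let $h_\alpha(\lambda)$ be the pairing of $\lambda$ with the coroot of $\alpha$. This is a linear form in the labels with non-negative integer coefficients. Weyl's formula gives
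\begin{equation}
\label{eq:weyl}
d_\lambda=\dim V_\lambda\asymp\prod_{\alpha>0}\bigl(1+h_\alpha(\lambda)\bigr).
\end{equation}

The Fourier coefficients of $f\in\mathrm{L}^2(G)$ are the operators
\begin{equation*}
\hat f(\lambda)=\int_G f(g)\,\pi_\lambda(g)\dd g .
\end{equation*}
The signal is band-limited at $L$ if $\hat f(\lambda)=0$ unless every $\lambda_i<L$. In that case
\begin{equation}
\label{eq:inversion}
f(g)=\sum_\lambda d_\lambda\tr\bigl(\hat f(\lambda)\,\pi_\lambda(g)^*\bigr).
\end{equation}
By \eqref{eq:weyl} we have $d_\lambda=\Or(L^p)$ and $N=\sum_\lambda d_\lambda^2\asymp L^D$. The Cauchy-Schwarz inequality gives $|f(g)|\le\sqrt N\|f\|$.

An arbitrary compact connected Lie group is the quotient, by a finite central subgroup, of the product of such a group $G$ with a torus. A band-limit then also bounds the frequencies on the torus by $L$. After lifting a signal to the product, an ordinary FFT on the torus leaves one signal on $G$ for each frequency. It is therefore enough to treat simply connected groups. In particular, $\mathrm{U}(n)$ and $\SO(n)$ reduce to $\SU(n)$ and $\Spin(n)$.

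\subsection{Coherent states}

Let $e_\lambda\in V_\lambda$ be a unit highest weight vector. The coherent states are the vectors $e_\lambda(x)=\pi_\lambda(x)e_\lambda$ for $x\in G$. By Schur's lemma,
\begin{equation}
\label{eq:schur}
d_\lambda\int_G e_\lambda(x)\,e_\lambda(x)^*\dd x=I .
\end{equation}
The space $V_\lambda$ embeds in $\bigotimes_iV_{\omega_i}^{\otimes\lambda_i}$, with $e_\lambda(x)$ mapped to $\bigotimes_ie_{\omega_i}(x)^{\otimes\lambda_i}$. Writing $\Phi_i(g)=\langle e_{\omega_i}(g),e_{\omega_i}\rangle$, we obtain
\begin{equation}
\label{eq:product}
\langle\pi_\lambda(g)e_\lambda(x),e_\lambda(y)\rangle=\prod_{i=1}^r\Phi_i(y^{-1}gx)^{\lambda_i}.
\end{equation}
The functions $\Phi_i$ do not depend on $L$, and $|\Phi_i|\le1$.

The quantity $\delta_i(x,y)=(1-|\Phi_i(y^{-1}x)|^2)^{1/2}$ is the distance in operator norm between the projections onto $e_{\omega_i}(x)$ and $e_{\omega_i}(y)$. For any vector $\kappa$ of non-negative labels, $\delta_\kappa=(\sum_i\kappa_i\delta_i^2)^{1/2}$ is thus a left-invariant pseudometric on $G$. From \eqref{eq:product},
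\begin{equation}
\label{eq:decay}
|\langle e_\lambda(x),e_\lambda(y)\rangle|\le\ee^{-\delta_\lambda(x,y)^2/2}.
\end{equation}

To bound the volume of a ball of radius $R>0$, put $\nu_i=\lfloor\kappa_i/(2R^2)\rfloor$. If $\delta_\kappa(x,y)\le R$, then
\begin{equation*}
|\langle e_\nu(x),e_\nu(y)\rangle|^2=\prod_i(1-\delta_i^2)^{\nu_i}\ge1-\sum_i\nu_i\delta_i^2\ge\tfrac12 .
\end{equation*}
By \eqref{eq:schur} the left-hand side has integral $1/d_\nu$ in $y$, so the ball has volume at most $2/d_\nu$. Hence, by \eqref{eq:weyl},
\begin{equation}
\label{eq:ball}
\vol\{y:\delta_\kappa(x,y)\le R\}\le C\prod_{\alpha>0}\Bigl(1+\frac{h_\alpha(\kappa)}{R^2}\Bigr)^{-1}.
\end{equation}
For $\kappa=\lambda$ and $R\ge1$ this is at most $CR^{2p}/d_\lambda$. The bound is uniform in $\lambda$, even when some labels are small or zero.

\subsection{Gelfand-Tsetlin bases}
\label{sec:gtbackground}

Here either $G=\SU(n)$ with $n\ge2$ and $H=\mathrm{S}(\mathrm{U}(n-1)\times\mathrm{U}(1))$, or $G=\Spin(n)$ with $n\ge3$ and $H=\Spin(n-1)$. If $H$ has rank $s$ and $p'$ positive roots, then in both cases
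\begin{equation}
\label{eq:roots}
p=p'+s .
\end{equation}
The classical branching rules state that $V_\lambda$ restricts to $H$ without multiplicity \cite[Ch.~8]{gw}. We identify the weight lattice of $H$ with $\mathbb{Z}^s$, and call $(\lambda,\mu)$ admissible if the representation $V_\mu$ of $H$ occurs in $V_\lambda$. We then write $\iota_\mu:V_\mu\to V_\lambda$ for an isometric intertwiner. If the labels of $\lambda$ are $\Or(L)$, then $|\mu|=\Or(L)$.

The commutator subgroup $H'$ of $H$ is either trivial or the preceding group of the series, and it acts irreducibly on $V_\mu$. The decomposition may therefore be repeated until only lines remain. Unit vectors on these lines form the Gelfand-Tsetlin basis. Their phases do not affect the cost of a transform.

We need three estimates associated with the functions
\begin{equation*}
\psi_{\lambda\mu}(x)=\langle e_\lambda(x),\iota_\mu e_\mu\rangle ,
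\end{equation*}
which are real-analytic, bounded by one and not identically zero.

The first is an analogue of \eqref{eq:product}. We have $\psi_{\lambda\mu}(x)\psi_{\lambda'\mu'}(x)=\langle e_{\lambda+\lambda'}(x),v\rangle$, where $v$ is the projection of $\iota_\mu e_\mu\otimes\iota_{\mu'}e_{\mu'}$ onto $V_{\lambda+\lambda'}\subset V_\lambda\otimes V_{\lambda'}$. By analyticity $v\ne0$, and $v$ is a highest weight vector for $H$ of weight $\mu+\mu'$. Since there is no multiplicity, the product is a non-zero constant times $\psi_{\lambda+\lambda',\mu+\mu'}$.

The admissible pairs thus form a semigroup. Choose a basis of the lattice that it generates. Each basis vector is a difference of two admissible pairs, and we let $\chi_j$ be the quotient of the two corresponding functions $\psi$. Clearing denominators shows that $\psi_{\lambda\mu}$ is a constant times $\prod_j\chi_j^{n_j}$, where the integers $n_j$ are the coordinates of $(\lambda,\mu)$. These are linear in $(\lambda,\mu)$. Consequently, outside a fixed null set,
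\begin{equation}
\label{eq:exponential}
\psi_{\lambda\mu}(x)=c_{\lambda\mu}\,\ee^{\zeta'(x)\cdot\lambda+\zeta(x)\cdot\mu},
\end{equation}
where $\zeta$ and $\zeta'$ are fixed real linear combinations of the principal values of $\log\chi_j$. By Weierstrass preparation, some negative power of a non-zero real-analytic function on $G$ is integrable. Applying Markov's inequality to the numerators and denominators of the $\chi_j$ gives
\begin{equation}
\label{eq:tail}
\vol\{x:|\re\zeta(x)|>R\}\le C\ee^{-R/C}.
\end{equation}

The second estimate locates the region where $\psi_{\lambda\mu}$ is appreciable. Fix an invariant inner product $(\cdot,\cdot)$ on $\ii\mathfrak h$, where $\mathfrak h$ is the Lie algebra of $H$. We regard weights of $H$ as elements of $\ii\mathfrak h$ and write $y\mu$ for the adjoint action of $y\in H'$. Each $X\in\ii\mathfrak h$ acts on $V_\lambda$ as a Hermitian operator. The moment $M(v)\in\ii\mathfrak h$ of a unit vector $v$ is defined by $(M(v),X)=\langle Xv,v\rangle$.

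Put $v=e_\lambda(x)$ and $v'=\iota_\mu e_\mu(y)$, so that $M(v')=y\mu$. Each of these is a tensor product of $\Or(L)$ unit vectors in fundamental representations, of $G$ and $H'$ respectively, and the centre of $H$ acts on $v'$ by scalars. Hoeffding's lemma, applied to the spectral measure of $X$ in each factor, gives
\begin{equation*}
\|\ee^Xv\|\le\ee^{(M(v),X)+CL|X|^2},
\end{equation*}
and likewise for $v'$. Writing $\langle v,v'\rangle=\langle\ee^Xv,\ee^{-X}v'\rangle$ and minimising over $X$, we find
\begin{equation}
\label{eq:moment}
|\psi_{\lambda\mu}(y^{-1}x)|\le\exp\Bigl(-\frac{|M(e_\lambda(x))-y\mu|^2}{CL}\Bigr).
\end{equation}

The third estimate concerns the orbits of dominant weights $\mu,\nu$ of $H$. The largest eigenvalue of $\nu$ acting on $V_\mu$ is $(\mu,\nu)$, so $(y\mu,\nu)\le(\mu,\nu)$. The orbits of $\mu$ and $\nu$ are therefore at distance exactly $|\mu-\nu|$. In the rest of this paragraph $\omega_i$, $\delta_i$ and the labels $\nu_i$ refer to $H'$. For $\mu=\nu=\omega_i$ the largest eigenvalue is simple, so $(\omega_i-y\omega_i,\omega_i)\ge\delta_i(1,y)^2/C$. Expanding in fundamental weights and dropping the cross terms, which are non-negative, gives
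\begin{equation*}
|\nu-y\nu|^2=2(\nu-y\nu,\nu)\ge\frac1C\sum_i\nu_i^2\,\delta_i(1,y)^2 .
\end{equation*}
For any $X\in\ii\mathfrak h$, the set of $y$ with $|X-y\nu|\le R$ thus has diameter $\Or(R)$ for $\delta_\kappa$, where $\kappa_i=\nu_i^2$. Since $h_\alpha(\kappa)\asymp h_\alpha(\nu)^2$, the bound \eqref{eq:ball} yields
\begin{equation}
\label{eq:orbit}
\vol\{y\in H':|X-y\nu|\le R\}\le CR^{2p'}\Delta^{-2},
\end{equation}
where $\Delta=\prod_\alpha(R+h_\alpha(\nu))$, the product being over the positive roots of $H$.

\section{Fast Fourier Transform}
\label{sec:fft}

We begin by formulating the result. We then make the periodic extension and discretise the spaces $V_\lambda$, before deriving the forward and inverse algorithms for a general group. Finally, we convert their output to Gelfand-Tsetlin bases.

\subsection{Formulation}

Cost is measured in the usual model of linear straight-line programs \cite{bcs}. One operation forms a linear combination of two inputs or earlier results, with stored complex coefficients that do not depend on the signal.

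For an isometry $U_\lambda:V_\lambda\to\mathbb{C}^{d'_\lambda}$, the matrix $U_\lambda\hat f(\lambda)U_\lambda^*$ represents $\hat f(\lambda)$ in a tight frame. It is unitarily equivalent to $\hat f(\lambda)$ padded with zeros, so products, adjoints, traces and norms are preserved. We prove the following.

\medskip
\noindent\textbf{Theorem.} \emph{Let $G$ be a compact connected Lie group of dimension $D$. For each $L\ge3$ there are $\Or(L^D)$ points of $G$ whose samples determine every signal $f$ band-limited at $L$, and isometries $U_\lambda$ with
\begin{equation*}
d'_\lambda\le\lceil(1+1/\log L)\,d_\lambda\rceil ,
\end{equation*}
with the following property. For every $0<\epsilon<1/2$, the matrices $U_\lambda\hat f(\lambda)U_\lambda^*$ can be computed from the samples, and the samples from these matrices, with total Euclidean error at most $\epsilon\|f\|$, in
\begin{equation*}
\Or\bigl(L^D\log^c(L/\epsilon)\bigr)
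\end{equation*}
operations, where $c$ depends only on $G$. For $\mathrm{U}(n)$, $\SU(n)$, $\SO(n)$ and $\Spin(n)$ one may take $d'_\lambda=d_\lambda$, with $U_\lambda$ the coordinate map of the Gelfand-Tsetlin basis.}
\medskip

By Sec.~\ref{sec:fourier} we may assume that $G$ is simply connected. We may also assume that $L$ is large, since direct summation suffices for bounded $L$. Let $\ell$ be an integer exceeding a large multiple of $\log L$, and write $\Ot(X)$ for $\Or(X\ell^C)$. We call a matrix negligible if its norm is at most $(L\ell)^C\ee^{-\ell}$, and write $\approx$ for equality up to a negligible matrix.

Our algorithms consist of a bounded number of stages, each approximating a matrix whose size and norm are at most $(L\ell)^C$. Entrywise errors $\Or(\ee^{-\ell})$ are therefore negligible, and they remain so when stages are composed. The theorem will follow on taking $\ell$ to be a sufficiently large multiple of $\log(L/\epsilon)$.

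\subsection{Periodic extension}

Each simple root determines a homomorphism from $\SU(2)$ onto a subgroup $K_i\subset G$ that is normalised by the maximal torus $T$. Let $A_i(\theta)$ be the image of $\mathrm{diag}(\ee^{\ii\theta},\ee^{-\ii\theta})$, and $A'_i(\theta)$ the image of the real rotation matrix of angle $\theta$. If $i_1,\dots,i_p$ is a reduced word for the longest element of the Weyl group, then $G=K_{i_1}\cdots K_{i_p}T$ \cite{bs}.

Every element of $K_i$ has an Euler factorisation $A_i(\cdot)A'_i(\cdot)A_i(\cdot)$. Working from left to right, we move the last factor of each into $T$. Every element of $G$ therefore has the form
\begin{equation*}
g(\theta)=\prod_{j=1}^pA_{i_j}(\theta_{2j-1})A'_{i_j}(\theta_{2j})\;\prod_{i=1}^rA_i(\theta_{2p+i}).
\end{equation*}
We let all $D$ angles run over $[0,2\pi)$, so that $g$ is a smooth map from the torus $\mathbb{T}^D$ onto $G$.

The weights of $V_\lambda$ lie in the convex hull of the Weyl orbit of $\lambda$, and $A_i'$ is conjugate to $A_i$. The entries of $\pi_\lambda(g(\theta))$ are thus trigonometric polynomials of degree at most $\max_\alpha h_\alpha(\lambda)\le hL$ in each angle, for an integer $h$ depending only on $G$. By \eqref{eq:inversion} the same is true of $f(g(\theta))$.

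It remains to account for Haar measure. By Sard's theorem, almost every element of $G$ has a finite, non-empty preimage. Let $w(\theta)$ be the absolute Jacobian of $g$ divided by the number of preimages of $g(\theta)$. The area formula shows that $w$ is a probability density on $\mathbb{T}^D$ and that
\begin{equation*}
\hat f(\lambda)=\int_{\mathbb{T}^D}f(g(\theta))\,\pi_\lambda(g(\theta))\,w(\theta)\dd\theta .
\end{equation*}
The factor multiplying $w$ has degree at most $2hL$ in each angle. We may therefore replace $w$ by the truncation $w_L$ of its Fourier series at that degree, as is done for the weight $\sin\theta$ in \cite{mw}. The integrand then has degree at most $4hL$.

Let $B$ be the least power of two with $B^2>4hL$, so that $B\asymp\sqrt L$. For $t\in\{0,\dots,B^2-1\}^D$ put $\theta_t=2\pi t/B^2$ and $g_t=g(\theta_t)$. Discrete orthogonality gives the exact formula
\begin{equation}
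\label{eq:sampling}
\hat f(\lambda)=\sum_tq_t\,f(g_t)\,\pi_\lambda(g_t),\qquad q_t=\frac{w_L(\theta_t)}{B^{2D}} .
\end{equation}
This is a sampling theorem with $B^{2D}=\Or(L^D)$ samples. The Fourier coefficients of $w$ are bounded by one, so $|q_t|\le1$. The vector with entries $f_t=q_tf(g_t)$ consequently has norm at most $L^C\|f\|$.

\subsection{Discretisation}
\label{sec:frames}

We represent vectors of $V_\lambda$ by their inner products with coherent states. Draw $x_1,x_2,\dots$ independently from Haar measure. Put $m_\lambda=\lceil C_1d_\lambda\log L\rceil$ and
\begin{equation*}
E_\lambda v=\sqrt{d_\lambda/m_\lambda}\;\bigl(\langle v,e_\lambda(x_a)\rangle\bigr)_{a\le m_\lambda}.
\end{equation*}
We use the matrix Chernoff inequality \cite[Thm.~1.1]{tropp} in the following form. A sum of independent positive semi-definite $d\times d$ matrices, each of norm at most $\varrho$, whose expectation is $I$, has its spectrum in $[1/2,3/2]$ except with probability at most $2d\,\ee^{-1/(12\varrho)}$. By \eqref{eq:schur} this applies to $E_\lambda^*E_\lambda$ with $\varrho=d_\lambda/m_\lambda$. For a large constant $C_1$, all these spectra lie in $[1/2,3/2]$ outside an event of probability $\Or(1/L)$. We may then define the isometries
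\begin{equation*}
J_\lambda=E_\lambda(E_\lambda^*E_\lambda)^{-1/2}.
\end{equation*}

The operation counts below are expectations over the random points, after a bounded number of events of probability $\Or(1/L)$ have been discarded. These events do not depend on $\ell$. By Markov's inequality, the total count exceeds $10\ell^2$ times our bound with probability at most $1/(10\ell^2)$. Summing over $\ell$ shows that one choice of the points satisfies the $\Ot$ bound for every $\ell$. Once this choice is fixed, the algorithms are deterministic and apply to every signal.

The passage from $E_\lambda$ to $J_\lambda$ is inexpensive because the Gram matrix $\Gamma=E_\lambda E_\lambda^*$ is nearly sparse. By \eqref{eq:decay}, an entry exceeds $\ee^{-\ell}$ in modulus only if $\delta_\lambda(x_a,x_b)\le\sqrt{2\ell}$. By \eqref{eq:ball}, the expected number of such entries is at most
\begin{equation*}
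m_\lambda+Cm_\lambda^2\ell^p/d_\lambda=\Ot(L^p).
\end{equation*}
Let $\tilde\Gamma\approx\Gamma$ retain only these entries. The Taylor series of $u^{-1/2}$ in powers of $1-u$ has coefficients in $(0,1]$. If $P$ is its truncation at degree $2\ell$, then
\begin{equation*}
P(\Gamma)E_\lambda=E_\lambda P(E_\lambda^*E_\lambda)\approx J_\lambda .
\end{equation*}
Since $\|I-\Gamma\|\le1$, we also have $P(\tilde\Gamma)\approx P(\Gamma)$. The Hermitian matrix $S_\lambda=P(\tilde\Gamma)$ thus has norm $\Or(\ell)$, can be applied in $\Ot(L^p)$ operations, and satisfies
\begin{equation}
\label{eq:tighten}
S_\lambda E_\lambda\approx J_\lambda .
\end{equation}

We remove the logarithmic redundancy with the theorem of Batson, Spielman \& Srivastava \cite{bss}, in its complex form \cite[Thm.~3.1]{bsu}. For an isometry $J:\mathbb{C}^d\to\mathbb{C}^m$ and $\eta>0$, it provides a matrix $W$ that selects and rescales at most $\lceil(1+\eta)d\rceil$ coordinates, such that the singular values of $WJ$ lie between $(\sqrt{1+\eta}-1)/(\sqrt{1+\eta}+1)$ and $1$. Take $J=J_\lambda$ and $\eta=1/\log L$, and define
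\begin{equation*}
U_\lambda=WJ_\lambda\,(J_\lambda^*W^*WJ_\lambda)^{-1/2}.
\end{equation*}
The rows of $J_\lambda$ have squared norm at least $2d_\lambda/(3m_\lambda)$, so $\|W\|^2=\Or(\log L)$. The new Gram matrix $WJ_\lambda J_\lambda^*W^*\approx WS_\lambda\tilde\Gamma S_\lambda W^*$ can be applied in $\Ot(L^p)$ operations, and its non-zero spectrum lies in $[1/(C\log^2L),1]$. Repeating the preceding argument with a Taylor polynomial of degree $\Or(\ell^3)$ gives a matrix $S'_\lambda$, of norm $\Ot(1)$ and cost $\Ot(L^p)$, such that
\begin{equation}
\label{eq:thin}
S'_\lambda J_\lambda\approx U_\lambda .
\end{equation}

\subsection{Forward transform}
\label{sec:forward}

By \eqref{eq:product} and \eqref{eq:sampling}, the $(a,b)$ entry of $E_\lambda\hat f(\lambda)E_\lambda^*$ is $d_\lambda/m_\lambda$ times
\begin{equation}
\label{eq:core}
\sum_tf_t\,K_{ab}(t,\lambda),\quad K_{ab}(t,\lambda)=\prod_i\Phi_i(x_a^{-1}g_tx_b)^{\lambda_i}.
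\end{equation}
We show how to evaluate all of these sums for an arbitrary vector $(f_t)$.

Divide the grid into $B^D$ cubical \emph{tiles} of side $B$. Divide the range of each label into the intervals $\{0\}$, $[2^j,2^{j+1})$ for $1\le2^j<B$, and $[jB,(j+1)B)$ for $j\ge1$. Products of these intervals form $\Or(B^r)$ \emph{blocks}. Any two weights in one block satisfy
\begin{equation}
\label{eq:block}
|\lambda_i-\lambda'_i|\le\min(B,\lambda'_i),
\end{equation}
so their dimensions are comparable by \eqref{eq:weyl}. For each block we let $a$ and $b$ run up to the largest $m_\lambda$ in the block. We write $t^0$ and $\lambda^0$ for the least corners of a tile and a block.

A quadruple consisting of a tile, a block and indices $a,b$ is called \emph{active} if $|K_{ab}(t^*,\lambda^*)|\ge\ee^{-\ell}$ for some $t^*$ in the tile and $\lambda^*$ in the block. The other quadruples may be omitted with negligible error.

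We first count the active quadruples. For such a quadruple \eqref{eq:decay} gives $\delta_{\lambda^*}(g_{t^*}x_b,x_a)\le\sqrt{2\ell}$. Replacing $\lambda^*$ by $\lambda^0$ does not increase this distance. The angles vary by $\Or(1/B)$ on a tile, so replacing $t^*$ by $t^0$ changes it by $\Or(\sqrt L/B)=\Or(1)$. Hence $\delta_{\lambda^0}(g_{t^0}x_b,x_a)\le C\sqrt\ell$. For $a\ne b$ this event has probability $\Or(\ell^p/d_{\lambda^0})$, by \eqref{eq:ball}. A tile and a block therefore have $\Ot(d_{\lambda^0})$ active pairs $(a,b)$ on average, including those with $a=b$. The expected number of active quadruples is
\begin{equation}
\label{eq:active}
\Ot(B^{D+r}L^p)=\Ot(L^D).
\end{equation}

We next expand the kernel on an active quadruple. Put $z=(t-t^*)/B\in[-1,1]^D$ and
\begin{equation*}
\phi_i(z)=\Phi_i\bigl(x_a^{-1}g(\theta_{t^*}+2\pi z/B)\,x_b\bigr).
\end{equation*}
This is a trigonometric polynomial in $2\pi z/B$ of bounded degree, with modulus at most one for real $z$. On the complex polydisc of radius two, its first and second derivatives are therefore $\Or(B^{-1})$ and $\Or(B^{-2})$.

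Call an index $i$ large if $\lambda_i^*\ge\ell$, and small otherwise. Let $\sum'$ denote summation over large indices. For these write $\phi_i(0)=\ee^{-\sigma_i+\ii\tau_i}$, with $\sigma_i\ge0$. Activity gives $\sum'\lambda_i^*\sigma_i\le\ell$, and so $\sigma_i\le1$. Since $B$ is large, $\phi_i$ has a holomorphic logarithm on the polydisc, with
\begin{equation*}
\log\phi_i(z)=-\sigma_i+\ii\tau_i+\gamma_i\cdot z+\Or(B^{-2})
\end{equation*}
and $|\gamma_i|=\Or(B^{-1})$. Put $\gamma=\sum'\lambda_i^*\gamma_i$. The real part of $\sum'\lambda_i^*\log\phi_i(z)$ is non-positive on $[-1,1]^D$. Thus $\re\gamma\cdot z\le\ell+\Or(1)$ throughout that cube, which shows that $|\re\gamma|=\Or(\ell)$.

For large $i$ write $\lambda_i=\lambda_i^*+B_iu_i$, where $B_i=\min(B,\lambda_i^*)$. By \eqref{eq:block}, $|u_i|\le1$ on the block. We have $B_i\sigma_i\le\ell$ and $B_i|\gamma_i|=\Or(1)$. For complex $(z,u)$ in the polydisc of radius two it follows that
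\begin{equation*}
{\sum}'\lambda_i\log\phi_i(z)=\ii\im\gamma\cdot z+\ii\,{\sum}'\tau_iB_iu_i+\Or(\ell).
\end{equation*}
Round $\im\gamma/(2\pi)$ to $\xi\in\mathbb{Z}^D$ and $B\tau_i/(2\pi)$ to $k_i\in\mathbb{Z}$, and put $k_i=0$ for small $i$. Rounding changes the exponent by $\Or(1)$. A small label is less than $2\ell$ throughout the block, so its factor $\phi_i(z)^{\lambda_i}$ is entire and bounded by $\ee^{C\ell}$ on the polydisc. For each fixed value of the small labels, the function
\begin{equation*}
K_{ab}(t,\lambda)\,\ee^{-2\pi\ii\,(\xi\cdot(t-t^*)+k\cdot(\lambda-\lambda^*))/B}
\end{equation*}
therefore extends holomorphically in $(z,u)$ to the polydisc of radius two, with modulus at most $\ee^{C\ell}$.

By Cauchy's estimates, its Taylor polynomial of degree $\Or(\ell)$ in each variable has error at most $\ee^{-\ell}$ on the unit polydisc. Each small label takes at most $2\ell$ values, so Lagrange interpolation combines these into a single polynomial, of degree $\Or(\ell)$ in the small labels as well. Expanding about the corners, we find that $K_{ab}(t,\lambda)$ is within $\ee^{-\ell}$ of
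\begin{equation}
\label{eq:expansion}
\ee^{2\pi\ii(\xi\cdot t+k\cdot\lambda)/B}\sum_{\beta,\beta'}c_{\beta\beta'}\,(t-t^0)^\beta(\lambda-\lambda^0)^{\beta'}
\end{equation}
on the tile and block. The multi-indices $\beta,\beta'$ run over a fixed set of size $\Ot(1)$. Only $\xi$, $k$ and the coefficients $c_{\beta\beta'}$ depend on the quadruple, and $\xi$ and $k$ matter only modulo $B$.

The expansion \eqref{eq:expansion} is applied in three steps. First, for each tile and each $\beta$, one FFT computes
\begin{equation*}
Z(\xi,\beta)=\sum_{t\in\text{tile}}f_t\,(t-t^0)^\beta\,\ee^{2\pi\ii\xi\cdot t/B}
\end{equation*}
for all $\xi$. This step uses the equiangular structure of the grid, and its total cost is $\Ot(B^{2D})$. Second, each active quadruple adds $\sum_\beta c_{\beta\beta'}Z(\xi,\beta)$ to entry $k$ of an array of size $B^r$, one array being kept for each block, $a$, $b$ and $\beta'$. The cost is given by \eqref{eq:active}. Third, we take the FFT of each array, multiply by $(\lambda-\lambda^0)^{\beta'}$ and sum over $\beta'$. There are $\Ot(B^rL^{2p})$ arrays, so the cost is $\Ot(B^{2r}L^{2p})$. All three costs are $\Ot(L^D)$.

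We now have the matrices $E_\lambda\hat f(\lambda)E_\lambda^*$. By \eqref{eq:tighten} and \eqref{eq:thin}, multiplying by $S'_\lambda S_\lambda$ on the left and by its adjoint on the right gives $U_\lambda\hat f(\lambda)U_\lambda^*$ with negligible error. Each of the $L^r$ matrices has $\Ot(L^p)$ rows and columns, and each row or column costs $\Ot(L^p)$. The total is again $\Ot(L^D)$. In outline, the algorithm is:
\begin{algorithmic}[1]
\Procedure{Forward Transform}{$f$}
\State weight the samples on the torus by $q_t$
\State compute the FFTs $Z(\xi,\beta)$ on each tile
\State accumulate over the active quadruples
\State take an FFT over each block of weights
\State apply $S'_\lambda S_\lambda$ on both sides and rescale
\State \textbf{return} $U_\lambda\hat f(\lambda)U_\lambda^*$
\EndProcedure
\end{algorithmic}

\subsection{Inverse transform}
\label{sec:inverse}

If the weighting by $q_t$ is omitted, the forward algorithm approximates the linear map
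\begin{equation*}
\mathcal{A}:(f_t)\mapsto\Bigl(\sum_tf_t\,U_\lambda\pi_\lambda(g_t)U_\lambda^*\Bigr)_\lambda
\end{equation*}
with negligible error in operator norm. Reversing a linear program and conjugating its constants gives a program for the adjoint map. Its cost is at most a constant times the sum of the original cost and the numbers of inputs and outputs \cite[Ch.~13]{bcs}. The adjoint of $\mathcal A$ is
\begin{equation*}
(\mathcal{A}^*F)_t=\sum_\lambda\tr\bigl(F_\lambda U_\lambda\pi_\lambda(g_t)^*U_\lambda^*\bigr).
\end{equation*}
For $F_\lambda=d_\lambda U_\lambda\hat f(\lambda)U_\lambda^*$ this equals $f(g_t)$, by \eqref{eq:inversion}. The inverse transform thus also costs $\Ot(L^D)$:
\begin{algorithmic}[1]
\Procedure{Inverse Transform}{$U_\lambda\hat f(\lambda)U_\lambda^*$}
\State multiply each matrix by $d_\lambda$
\State run the adjoint of the program for $\mathcal A$
\State \textbf{return} the samples $f(g_t)$
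\EndProcedure
\end{algorithmic}
This proves the theorem apart from its last sentence.

\subsection{Unitary and orthogonal groups}
\label{sec:gt}

Let $G$, $H$ and $H'$ be as in Sec.~\ref{sec:gtbackground}. We show that $J_\lambda^*$, with its output expressed in the Gelfand-Tsetlin basis, can be applied with negligible error in $\Ot(L^p)$ operations whenever the labels of $\lambda$ are $\Or(L)$. Since $\hat f(\lambda)=J_\lambda^*(J_\lambda\hat f(\lambda)J_\lambda^*)J_\lambda$, this map can then take the place of $S'_\lambda$ in Sec.~\ref{sec:forward} and Sec.~\ref{sec:inverse}.

We use induction along the series of groups. For the trivial group, $J^*$ is a row of length $\Or(\log L)$. In general, construct $E_\mu$, $J_\mu$ and $S_\mu$ for $H'$ as in Sec.~\ref{sec:frames}, from an independent sequence $y_1,y_2,\dots\in H'$. Allowing labels $\Or(L)$ there changes only constants. By \eqref{eq:tighten}, the component of $J_\lambda^*$ in $V_\mu$ is
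\begin{equation*}
\iota_\mu^*J_\lambda^*\approx J_\mu^*\,S_\mu\,(E_\mu\iota_\mu^*E_\lambda^*)\,S_\lambda .
\end{equation*}
There are $\Or(L^s)$ admissible $\mu$. By induction and \eqref{eq:roots}, the maps $J_\mu^*S_\mu$ together cost $\Ot(L^{s+p'})=\Ot(L^p)$. It remains to apply the maps $E_\mu\iota_\mu^*E_\lambda^*$ for all $\mu$ at once. Apart from scalar factors that are at most one, their entries are
\begin{equation*}
Q_b(\mu,a)=\psi_{\lambda\mu}(y_b^{-1}x_a).
\end{equation*}

Cover the admissible $\mu$ by $\Or(B^s)$ cubes of side $B$ from a fixed grid. For each cube, let $b$ run up to the largest $m_\mu$ in the cube. Call a cube together with indices $a,b$ an active triple if $|Q_b(\mu,a)|\ge\ee^{-\ell}$ for some admissible $\mu$ in the cube. As before, the other triples are omitted.

To count the active triples, fix a cube and an admissible weight $\nu$ in it. Put $R=C_2\sqrt{L\ell}$ for a large constant $C_2$. By \eqref{eq:moment}, activity implies
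\begin{equation}
\label{eq:near}
|M(e_\lambda(x_a))-y_b\nu|\le R .
\end{equation}
Let $\Omega$ be the set of $x\in G$ for which $M(e_\lambda(x))$ is within distance $R$ of the orbit of $\nu$. If $x\in\Omega$ and $|\mu-\nu|>2R$, this moment is further than $R$ from the orbit of $\mu$. Applying \eqref{eq:schur} on $H'$ and then \eqref{eq:moment} gives $\|\iota_\mu^*e_\lambda(x)\|^2\le d_\mu\ee^{-2\ell}$. These terms sum to at most $d_\lambda\ee^{-2\ell}\le1/2$. At least half of the squared norm of $e_\lambda(x)$ therefore lies in the components with $|\mu-\nu|\le2R$.

By \eqref{eq:schur} on $G$, the integral of $\|\iota_\mu^*e_\lambda(x)\|^2$ is $d_\mu/d_\lambda$. Each $\mu$ occurs at most once, so
\begin{equation*}
d_\lambda\vol\Omega\le2\sum_{|\mu-\nu|\le2R}d_\mu\le CR^s\Delta ,
\end{equation*}
with $\Delta$ as in \eqref{eq:orbit}. Together with \eqref{eq:orbit}, this shows that \eqref{eq:near} has probability at most $CR^{s+2p'}/(d_\lambda\Delta)$. There are $\Ot(d_\lambda)$ values of $a$ and $\Ot(\Delta)$ values of $b$. Summing over the cubes, the expected number of active triples is
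\begin{equation}
\label{eq:triples}
\Ot(B^sR^{s+2p'})=\Ot(L^p).
\end{equation}

Now fix $b$ and put $\zeta_a=\zeta(y_b^{-1}x_a)$. By \eqref{eq:exponential}, almost surely
\begin{equation*}
Q_b(\mu,a)=c_\mu c'_a\,\ee^{\zeta_a\cdot\mu}
\end{equation*}
with non-zero constants $c_\mu$ and $c'_a$. There are at most $L^C$ pairs $(a,b)$ in all. By \eqref{eq:tail}, after discarding an event of probability $\Or(1/L)$, we have $|\re\zeta_a|=\Or(\log L)$ for every pair.

Write $B\zeta_a=j_a+2\pi\ii k_a+\rho_a$, with $j_a,k_a\in\mathbb{Z}^s$ and $|\rho_a|=\Or(1)$. In a cube with least corner $\mu^0$, put $v=(\mu-\mu^0)/B\in[0,1]^s$. Then
\begin{equation}
\label{eq:split}
Q_b(\mu,a)=\bigl(c'_a\ee^{\zeta_a\cdot\mu^0}\bigr)\bigl(c_\mu\ee^{j_a\cdot v}\bigr)\,\ee^{2\pi\ii k_a\cdot v}\,\ee^{\rho_a\cdot v}.
\end{equation}
Replace the last factor by a Taylor polynomial in $v$ of degree $\Or(\ell)$, with \emph{relative} error at most $\ee^{-\ell}$. Since $|Q_b|\le1$, the absolute error in each entry is also at most $\ee^{-\ell}$.

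For each monomial $v^\beta$, every active triple now adds a multiple of the $a$th input to entry $k_a$ (modulo $B$) of an array of size $B^s$. One array is kept for each $b$, cube, monomial and value $j$ of $j_a$ that occurs. The cost of accumulation is given by \eqref{eq:triples}. We then take the FFT of each array, multiply by $c_\mu\ee^{j\cdot v}v^\beta$ and add the results.

We must finally bound the number of pairs (cube, $j$) that occur for our fixed $b$. For this we adapt Minty's parametrisation of a monotone relation \cite{minty}. For each such pair choose $a$ with $j_a=j$, and $\mu$ in the cube, such that $|Q_b(\mu,a)|\ge\ee^{-\ell}$. Put $X=B\re\zeta_a$ and $Y=\mu/B$. For any two such choices,
\begin{equation*}
\ee^{(X-X')\cdot(Y-Y')}=\frac{|Q_b(\mu,a)\,Q_b(\mu',a')|}{|Q_b(\mu',a)\,Q_b(\mu,a')|}\ge\ee^{-2\ell}.
\end{equation*}
If $X+Y$ and $X'+Y'$ lie in the same unit cell of $\mathbb{R}^s$, it follows that
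\begin{equation*}
|X-X'|^2+|Y-Y'|^2\le s+4\ell .
\end{equation*}
Since $X$ is within $\Or(1)$ of $j$, and $Y$ is within $\Or(1)$ of $\mu^0/B$, each unit cell accounts for $\Or(\ell^s)$ pairs. As $|X+Y|=\Or(B\log L)$, there are $\Ot(B^s)$ pairs altogether.

The FFTs thus cost $\Ot(B^{2s})=\Ot(L^s)$ for each of the $\Ot(L^{p'})$ values of $b$. By \eqref{eq:roots} their total cost is $\Ot(L^p)$. This completes the induction and the proof of the theorem.

\section{Evaluation}
\label{sec:evaluation}

We assess the algorithms in terms of sampling, complexity, precomputation and accuracy, and then note some applications. The assessment is theoretical, since the algorithms have not been implemented.

\subsection{Sampling and complexity}

Any sampling theorem needs at least $N\asymp L^D$ samples, and any transform must produce at least $N$ numbers. Our sample count is therefore optimal up to a constant factor, and our operation count is optimal up to logarithmic factors. On $\SU(3)$, $\SO(5)$ and $G_2$ the costs are $\Ot(L^8)$, $\Ot(L^{10})$ and $\Ot(L^{14})$ respectively. The excess power of $L$ in the bounds of \cite{maslen98} is removed even when $\epsilon$ is an arbitrary fixed negative power of $L$.

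For the unitary and orthogonal groups the output consists of exactly $N$ coefficients. For a general group it consists of $(1+o(1))N$. We have not shown that this remaining redundancy can be removed for the symplectic and exceptional groups.

\subsection{Precomputation}

Unlike those of \cite{mw}, our algorithms require a precomputation. The quadrature weights, the lists of active indices and the expansion coefficients depend only on $G$, $L$ and $\epsilon$, and they amount to $\Ot(L^D)$ stored numbers. As is customary for generalised FFTs, their preparation is not included in the operation count, and we do not claim that it takes quasi-linear time. The exponent $c$ grows with the dimension of the group and has not been optimised, so the improvement is an asymptotic one.

\subsection{Accuracy}

The sampling formula \eqref{eq:sampling} is exact. Approximation enters only in its fast evaluation, through the omission of small entries and the truncation of Taylor series. These errors are bounded in operator norm, so the guarantee covers every band-limited signal, with no assumption on the decay of its coefficients. Whether a quasi-linear count can be achieved with zero error in exact arithmetic is not decided here.

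\subsection{Applications}

Convolution with a class function multiplies each $\hat f(\lambda)$ by a scalar. Such filters can therefore be applied to sampled band-limited signals in $\Ot(L^D)$ operations on any compact connected Lie group. Examples are the heat semigroup, the inverse Laplacian on signals of mean zero, and the free Schr\"odinger propagator. The last of these is the electric step on a single link in a split-step simulation of lattice gauge theory. A general convolution needs one further matrix product for each $\lambda$. Since $U_\lambda^*U_\lambda=I$, these products may be formed directly in the frames.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the Fourier transform of a signal band-limited at $L$ on a compact connected Lie group of dimension $D$, and its inverse, can be computed to accuracy $\epsilon$ in $\Or(L^D\log^c(L/\epsilon))$ operations. A periodic extension of the Euler angles gives an exact sampling theorem on an equiangular grid of the torus $\mathbb{T}^D$. In frames of coherent states, the resulting sum factors into FFTs on tiles of the grid, a sparse matrix and FFTs on blocks of highest weights. For the unitary and orthogonal groups, a factorisation of the same kind converts the result to Gelfand-Tsetlin bases. Exact algorithms of comparable cost, and fast orthonormal bases for the symplectic and exceptional groups, remain to be found.

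\end{document}
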